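\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Inverse problems for time-dependent Schr\"odinger equations
in domains with trapping obstacles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Dirichlet-to-Neumann operator of the Schr\"odinger equation,
given on any open piece of the boundary, determines smooth moving obstacles of
arbitrary shape and, up to a gauge, Hermitian Yang-Mills potentials of Gevrey
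class 2 in time. In the plane we also recover electromagnetic potentials that are
only $C^\infty$, in the presence of any finite number of smooth strictly convex
obstacles. Neither result restricts the trapped rays.
\end{abstract}

\section{Introduction.}

Let $\Omega_0\subset\R^n$, $n\ge2$, be a bounded smooth domain, and let
$\Omega'\Subset\Omega_0$ be a smooth open set, possibly empty. The obstacles at
time $t\in[0,T]$ are the components of $\Omega'(t)=\Phi_t(\Omega')$. Here $\Phi_t$
is a smooth family of diffeomorphisms of $\R^n$, equal to the identity outside a
compact subset of $\Omega_0$. We suppose that
$D_t=\Omega_0\setminus\overline{\Omega'(t)}$ is connected and write
$D=\{(x,t):0<t<T,\ x\in D_t\}$.

Fix a nonempty open set $\Gamma\subset\p\Omega_0$. For
$f\in C_0^\infty(\Gamma\times(0,T);\C^m)$ let $u$ solve
\begin{gather}
Lu=i\p_tu+\sum_{j=1}^n(\p_j-iA_j(x,t))^2u-V(x,t)u=0\quad\text{in }D,\label{L}\\
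u|_{t=0}=0,\qquad u|_{\p\Omega_0\times(0,T)}=f,\qquad u|_{\p\Omega'(t)}=0.\label{bc}
\end{gather}
The potentials $A_j,V$ are $m\times m$ matrices, smooth in $\overline D$, and the
$A_j$ are Hermitian. The electromagnetic case is $m=1$. The Dirichlet-to-Neumann
(D-to-N) operator on $\Gamma$ is
\[
\Lambda f=(\p_\nu-iA\cdot\nu)u|_{\Gamma\times(0,T)}.
\]
Two pairs $(A^{(1)},V^{(1)})$, $(A^{(2)},V^{(2)})$ will be called gauge equivalent
if some unitary matrix $c\in C^\infty(\overline D)$, equal to $I$ on
$\Gamma\times[0,T]$, satisfies
\begin{equation}\label{gauge}
\p_jc=i(A_j^{(2)}c-cA_j^{(1)}),\qquad i\p_tc=V^{(2)}c-cV^{(1)}.
\end{equation}
In that case $L_2c=cL_1$, and so $\Lambda_1=\Lambda_2$.

Eskin [E1] proved the converse for $m=1$, $\Gamma=\p\Omega_0$ and known convex
obstacles, under either of two geometric conditions. In [E1, Theorem 1.1] every
point of $D_t$ must lie in a two-dimensional plane that meets at most one obstacle.
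In [E1, Theorem 1.2] $n=2$ and no broken ray may be trapped. For $m>1$ he allowed
no obstacles.

Our first theorem has none of these restrictions, and it recovers the obstacles
too. We say that a function $b$ is of Gevrey class 2 in time if, for each $\alpha$
and each compact subset of $D\cup(\Gamma\times(0,T))$, there is $C$ such that on
this subset
\begin{equation}\label{gev}
|\p_t^k\p_x^\alpha b|\le C^{k+1}(k!)^2,\qquad k\ge0.
\end{equation}
This class is not quasianalytic, so the potentials may be switched on and off.

\begin{theorem}\label{t1}
Let $L_1,L_2$ be operators of the form \eqref{L} in domains $D^{(1)},D^{(2)}$ with
the same $\Omega_0$ and $T$. Suppose that their potentials are Hermitian and of
Gevrey class 2 in time. If $\Lambda_1=\Lambda_2$ on $\Gamma\times(0,T)$, then
$D^{(1)}=D^{(2)}$ and the potentials are gauge equivalent.
\end{theorem}

The second theorem keeps the $C^\infty$ potentials of [E1] and removes the
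nontrapping condition when the obstacles are smooth and strictly convex.

\begin{theorem}\label{t2}
Let $n=2$, $m=1$, let $\Omega_0$ be simply connected and $\Gamma=\p\Omega_0$.
Suppose that for each $t$ all the obstacles are convex and their boundaries have
positive curvature. Let $L_1,L_2$ be operators in $D$ with smooth potentials
vanishing near $\p\Omega_0\times[0,T]$, where $V^{(1)},V^{(2)}$ may be complex.
If $\Lambda_1=\Lambda_2$, then the potentials are gauge equivalent.
\end{theorem}

When there are two or more smooth obstacles, the shortest segment between different
obstacles is a trapped ray. Thus no such planar configuration is covered by [E1].
Theorem \ref{t2} rests on the injectivity of the broken ray transform
(Proposition \ref{ray}). Injectivity was known for nontrapping obstacles with
corners [E2] and for one obstacle [IS], [IP]. The survey [JR] lists it as open
already for two smooth obstacles. It can fail for convex obstacles with flat
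sides [IS].

After [E1], time-dependent potentials were recovered, with stability, in domains
without obstacles [KS] and on simple manifolds [KT]. Hermitian connections were
treated in [Te]. The results of [BF], [KLV] use observations on a small part of
the boundary, but require the potentials to be known near the whole boundary. As far
as we know, Theorem \ref{t1} is new even when $\Omega'=\emptyset$. Results free of
geometric conditions are given by the boundary control method for time-independent
coefficients [B], [KOP] and for wave equations analytic in time [E3]. They were
recently announced for elliptic equations [O], [CJLT]. None of these applies
to \eqref{L}.

The class \eqref{gev} comes from the work of Filippas, Laurent and L\'eautaud [FLL],
who proved unique continuation for scalar equations with such coefficients. We need
a sharper statement that measures distances to the support. Unique continuation can
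fail for complex $C^\infty$ potentials [LZ], and we do not settle the case of
$C^\infty$ potentials with arbitrary obstacles.

The paper is arranged as follows. In \S2 we establish the sharp unique continuation.
In \S3 we deduce Theorem \ref{t1} and comment on the Aharonov-Bohm effect.
Theorem \ref{t2} is proved in \S4, which is independent of \S\S2--3.

\section{A sharp form of unique continuation.}

In this section and the next the potentials are Hermitian. We allow them to be less
regular in $x$: we only ask that $A$, $\dv A$ and $V$, composed with $\Phi_t$, be
smooth functions of $t$ with values in $L^\infty$. The unitary substitution
$u\mapsto|\det\Phi_t'|^{1/2}u\circ\Phi_t$ turns $L$ into $i\p_t-H(t)$, where $H(t)$
is a smooth family of self-adjoint operators with the fixed domain $H^2\cap H_0^1$.
Hence there is a unitary propagator $U(t,s):L^2(D_s)\to L^2(D_t)$ that preserves
$H^2\cap H^1_0$ (see [K]). By a \emph{solution} we mean $u(t)=U(t,s)\varphi$ with
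$\varphi\in L^2$.

\begin{prop}\label{key}
Let $B=B(p,2r_1)$ be a ball and $I_0$ an open interval with
$\overline B\times\overline{I_0}\subset D^{(1)}\cap D^{(2)}$. Suppose that for both
$L_1$ and $L_2$ the $k$-th time derivatives of $A_j$, $\dv A$, $V$ are bounded on
$B\times I_0$ by $C_0^{k+1}(k!)^2$. Then there is $r_0\in(0,r_1)$, depending only
on $r_1$ and $C_0$, with the following property.

Let $x_0\in B(p,r_0)$, $t_0\in I_0$, and let $u_1,u_2$ be solutions for $L_1,L_2$.
Suppose that $u_2=cu_1$ near $(x_0,t_0)$, where $c$ is unitary and
$i\p_tc=V^{(2)}c-cV^{(1)}$. Then for $r\le r_0$
\[
u_1(t_0)=0\text{ in }B(x_0,r)\quad\Longleftrightarrow\quad
u_2(t_0)=0\text{ in }B(x_0,r).
\]
\end{prop}

The point is that the radius is the same on both sides. We shall pass to imaginary
time, with exponentially small errors, and read the radius off the Gaussian decay
of the resulting solution of a heat equation.

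Take $t_0=0$. We write $f(t)=\int e^{-i\lambda t}\hat f(\lambda)d\lambda$,
$\lambda_-=\max(-\lambda,0)$, $B'=B(p,r_1)$, and put
\[
a=\min\Big(\frac{r_1}4,\frac1{2\sqrt{3C_0}}\Big),\qquad
\kappa=\frac{a^2}{100},\qquad r_0=\sqrt\kappa .
\]
Call $b(x,t)$ a \emph{multiplier} if
\[
\int\langle\mu\rangle^2e^{a\sqrt{|\mu|}}\|\hat b(\mu)\|_{L^\infty}d\mu<\infty.
\]
Suppose that $b$ has compact support in $t$ and that, for some $M$,
\begin{equation}\label{mult}
\|\p_t^kb\|_{L^\infty}\le M(3C_0)^k(k!)^2,\qquad k\ge0.
\end{equation}
Then $|\mu|^k\|\hat b(\mu)\|\le M'(3C_0)^k(k!)^2$. Taking square roots, dividing by
$(12C_0)^{k/2}k!$ and summing gives
$\|\hat b(\mu)\|\le4M'e^{-\sqrt{|\mu|/(3C_0)}}$. So $b$ is a multiplier. All our
cutoffs $\chi(t)$ will be real and of Gevrey class $3/2$. They satisfy
$|\chi^{(k)}|\le M_\e\e^k(k!)^2$ for every $\e>0$, so their choice affects only
$M$ in \eqref{mult}.

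Let $u$ be a solution for $L=L_1$ or $L_2$. We first make the equation global in
time. Take a cutoff $\chi$ supported in $I_0$ and equal to 1 near 0. Take a smooth
$\gamma:\R\to I_0$, constant for large $|t|$, with $\gamma(t)=t$ on the support of
$\chi$. Let $\tilde u$ be the solution in the domains $D_{\gamma(t)}$ with
potentials $\chi A,\chi V$ and with $\tilde u(0)=u(0)$. It equals $u$ for small
$|t|$ and has constant $L^2$ norm. The function
$g=(1+it)^{-1}\tilde u\in L^2(B\times\R)$ satisfies
\begin{equation}\label{g}
i\p_tg+\Delta g+b\cdot\nabla g+qg=0\quad\text{in }B\times\R,
\end{equation}
where $b=-2i\chi A$ and $q=-i\chi\dv A-\chi^2A\cdot A-\chi V-(1+it)^{-1}$. These
are multipliers, by \eqref{mult} and the formula
$(1+it)^{-1}=\int_0^\infty e^{-\mu-i\mu t}d\mu$.

\begin{lemma}\label{agmon}
$\langle\lambda\rangle^{-1/2}e^{a\sqrt{\lambda_-}}\hat g\in L^2(\R;H^1(B'))$.
\end{lemma}

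{\bf Proof:}
We bound this norm by $C\|\hat g\|$, where $\|\cdot\|$ is the norm of
$L^2(B\times\R)$. By density we may suppose that $u(0)\in H^2\cap H_0^1$. Then
$g\in L^2(\R;H^2(B))$, since the modified equation is autonomous for large $|t|$.

Choose a Lipschitz function $0\le\phi\le a$, equal to $a$ on $B'$ and to 0 outside
$B(p,3r_1/2)$, with $|\nabla\phi|\le1/2$. Choose $\psi\in C_0^\infty(B)$,
$0\le\psi\le1$, equal to 1 on $B(p,3r_1/2)$. The weight
\[
\omega(x,\lambda)=\psi(x)\langle\lambda\rangle^{-1/2}
\exp\big(\phi(x)\min(\sqrt{\lambda_-},N)\big)
\]
satisfies, uniformly in $N$,
\[
|\nabla\omega|\le\tfrac12\sqrt{\lambda_-}\,\omega+C,\qquad
\omega(x,\lambda+\mu)\le C\langle\mu\rangle^{1/2}e^{a\sqrt{|\mu|}}\omega(x,\lambda).
\]
By the second inequality, convolution with $\hat b$ or $\hat q$ is bounded in the
norm $\|\omega\,\cdot\|$. Put $X_0=\|\omega\hat g\|$, $X_1=\|\omega\nabla\hat g\|$,
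$X_2=\|\sqrt{\lambda_-}\,\omega\hat g\|$. Pair the equation
$(\lambda+\Delta)\hat g+\hat b*\nabla\hat g+\hat q*\hat g=0$ with $\omega^2\hat g$.
As $\lambda\omega^2\le1$ for $\lambda\ge0$, we get
\[
X_1^2+X_2^2\le\|\hat g\|^2+X_1X_2+CX_1\|\hat g\|+C(X_1+X_0)X_0.
\]
Splitting the integral at $\lambda=-M$ gives
$X_0^2\le M^{-1}X_2^2+C_M\|\hat g\|^2$. With $M$ large it follows that
$X_0+X_1\le C\|\hat g\|$. Now let $N\to\infty$. \qed

\medskip
Call $f$ \emph{admissible} if
$\langle\lambda\rangle^{-2}e^{a\sqrt{\lambda_-}}\hat f\in L^2(B'\times\R)$.
Multipliers preserve this property. By Lemma \ref{agmon} and \eqref{g}, the
functions $g,\nabla g,\p_tg,\Delta g$ are admissible. For $\Re\tau>0$ set
$\J f(\tau)=\int E(\tau,\lambda)\hat f(\lambda)d\lambda$, where
\[
E(\tau,\lambda)=
\begin{cases}
e^{-\tau\lambda},&\lambda\ge0,\\
(\pi\tau)^{-1/2}\int_0^{a/2}e^{-s^2/4\tau}\cosh(s\sqrt{|\lambda|})\,ds,&\lambda<0.
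\end{cases}
\]
With $\infty$ in place of $a/2$, the second line would also equal
$e^{-\tau\lambda}$. This is the transmutation formula used by Kannai [Ka]. For
$\lambda<0$ we have $|E|\le C|\tau|^{-1/2}e^{a\sqrt{|\lambda|}/2}$, so $\J f$ is
holomorphic with values in $L^2(B')$.

\begin{lemma}\label{calc}
Let $f$ be admissible and $b$ a multiplier. For $\tau=hz$, $|z-1|\le1/4$ and
$h\downarrow0$ we have, in $L^2(B')$,
\[
\J(bf)=b_h\J f+O(e^{-\kappa/h}),\qquad
\J(i\p_tg)=-\p_\tau\J g+O(e^{-\kappa/h}).
\]
Here $b_h(\tau)$ is uniformly bounded in $L^\infty$, and $b_h(h)\to b|_{t=0}$. The
same holds with a smaller ball in place of $B'$.
\end{lemma}

{\bf Proof:}
Put $\delta=a/24$, $\ell=\delta^2/h^2$, and
\[
\J_hf(\tau)=\int_{-\ell}^\infty e^{-\tau\lambda}\hat f(\lambda)d\lambda,\qquad
b_h(\tau)=\int_{-\ell}^\ell e^{-\tau\mu}\hat b(\mu)d\mu.
\]
We work in the larger disc $|z-1|\le1/2$, where $\Re(1/z)\ge2/3$. The claims about
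$b_h$ follow from $|\tau\mu|\le a\sqrt{|\mu|}$ for $|\mu|\le\ell$. In the estimates
below we omit powers of $h$.

For $-\ell\le\lambda<0$ and $s\ge a/2$ we have
$|e^{-s^2/4\tau}|\cosh(s\sqrt{|\lambda|})\le e^{-s^2/12h}$. Hence
$E-e^{-\tau\lambda}=O(e^{-a^2/48h})$ for these $\lambda$. The range $\lambda<-\ell$
contributes $O(e^{-a\delta/4h})=O(e^{-a^2/96h})$ to $\J f$. Therefore
\begin{equation}\label{JJ}
\J f-\J_hf=O(e^{-\kappa/h}).
\end{equation}
By Cauchy's inequality the same bound holds for the $\tau$-derivative when
$|z-1|\le1/4$. Since $\J_h(i\p_tg)=-\p_\tau\J_hg$, the second formula follows.

Next, $\J_h(bf)$ and $b_h\J_hf$ are the integrals of
$e^{-\tau(\lambda+\mu)}\hat b(\mu)\hat f(\lambda)$ over $\{\lambda+\mu\ge-\ell\}$
and $\{|\mu|\le\ell,\ \lambda\ge-\ell\}$ respectively. Both sets lie in
$\{\lambda+\mu\ge-2\ell\}$ and contain $\{|\mu|\le\ell/2,\ \lambda\ge-\ell/2\}$.
On their symmetric difference, then,
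$\sqrt{|\mu|}+\sqrt{\lambda_-}\ge\delta/(\sqrt2h)$. By the Cauchy-Schwarz inequality
in $\lambda$, the integrals differ by $O(e^{(3\delta^2-a\delta/\sqrt2)/h})$. As
$a\delta/\sqrt2-3\delta^2>\kappa$, the first formula follows from \eqref{JJ}. \qed

\medskip
Let $v=\J g$. It is holomorphic with values in $H^1(B')\cap H^2_{loc}(B')$. By
\eqref{g} and Lemma \ref{calc},
\begin{equation}\label{heat}
(\p_\tau-\Delta)v=b_h\cdot\nabla v+q_hv+O(e^{-\kappa/h}),
\qquad\tau=hz,\ |z-1|\le\tfrac14.
\end{equation}
We also have
\begin{equation}\label{init}
\|v(\tau)\|_{L^2(B')}\le\frac C{|\tau|}\ \text{ if }\Re\frac1\tau\ge1,\qquad
\lim_{h\downarrow0}v(h)=u(0)\ \text{ in }L^2(B').
\end{equation}
The bound holds because $\hat g\in L^2$ and $\Re\tau\ge|\tau|^2$ in this region.
For the limit, note that for $\lambda<0$ we have
$0\le E(h,\lambda)\le e^{a\sqrt{|\lambda|}/2}$ and $E(h,\lambda)\to1$. By dominated
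convergence $v(h)-\int e^{-h|\lambda|}\hat g\,d\lambda\to0$. The last integral is
the Poisson integral of the bounded continuous $L^2$-valued function $g$, so it
tends to $g(0)=u(0)$.

The next lemma is a Carleman estimate for the heat operator coupled with the
Cauchy-Riemann operator in time. It plays the part that Tataru's estimate [Ta] plays
for the wave equation. Given a smooth real function $\rho(x)$, put
\begin{gather*}
\sigma=|\nabla\rho|^2-\rho,\qquad S=2h\nabla\rho\cdot\nabla+h\Delta\rho,\qquad
P_0=-h^2\Delta+z^{-1}S-z^{-2}\sigma,\\
Q=\p_{\bar z}+\frac\e h(z-1),\qquad R=\p_z+\frac\e h(\bar z-1),\qquad P=hR+P_0.
\end{gather*}
With $\tau=hz$ and $\Psi=(\rho/z-\e|z-1|^2)/h$ we have
\begin{equation}\label{conj}
P=e^{\Psi}h^2(\p_\tau-\Delta)e^{-\Psi},\qquad Q=e^{\Psi}\p_{\bar z}e^{-\Psi}.
\end{equation}

\begin{lemma}\label{carl}
Suppose that $\sigma>0$ on a closed ball $\overline B_1$. There are $\e,C>0$ such
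that, for $0<h\le1$ and $F\in C_0^\infty(B_1\times\{|z-1|<1/4\})$,
\[
\|F\|_1:=\|F\|+\|h\nabla F\|\le C\big(h^{-1/2}\|PF\|+h^{1/2}\|QF\|\big).
\]
The norms are those of $L^2(\R^n\times\C)$.
\end{lemma}

{\bf Proof:}
The constants below do not depend on $\e\le1$. Write $N_P=h^{-1/2}\|PF\|$ and
$N_Q=h^{1/2}\|QF\|$. Since $[Q,Q^*]=2\e/h$ and $hR=-hQ^*+2\e(\bar z-1)$,
\begin{equation}\label{Q}
h^{1/2}\|Q^*F\|+\|hRF\|\le C(N_Q+\sqrt\e\|F\|_1).
\end{equation}
As $P_0$ is holomorphic in $z$, we have $[R,P_0^*]=[P_0,R^*]=0$. Hence
$[P,P^*]=2\e h+[P_0,P_0^*]$. Since $S^*=-S$, the last term is a combination of
$[h^2\Delta,S]$, $[h^2\Delta,\sigma]$ and $[S,\sigma]$. Each of these is $h$ times
an operator of order at most two in $h\nabla$. Therefore
\begin{equation}\label{P}
h^{-1/2}\|P^*F\|\le N_P+C\|F\|_1.
\end{equation}
Finally, $[R,Q^*]=0$, so $[P,Q^*]=\p_zP_0$ and
\[
[P,Q^*]+z^{-1}(P-hR)=-z^{-1}h^2\Delta+z^{-3}\sigma.
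\]
Both $\Re z^{-1}$ and $\Re z^{-3}$ have positive lower bounds for $|z-1|\le1/4$.
Apply this identity to $F$, pair with $F$ and take real parts:
\[
\|F\|_1^2\le C\big(\|Q^*F\|\|P^*F\|+\|PF\|\|QF\|+(\|PF\|+\|hRF\|)\|F\|\big).
\]
By \eqref{Q} and \eqref{P}, the right side is at most
\[
C\sqrt\e\|F\|_1^2+C(N_P+N_Q)\|F\|_1+CN_PN_Q.
\]
It remains to take $\e$ small. \qed

\medskip
For $x\in B'$ let $Y(x)\in[0,\infty]$ be the supremum of all $y$ such that
$v(h)=O(e^{-y/h})$, as $h\downarrow0$, in $L^2$ of some neighborhood of $x$. The
function $Y$ is lower semicontinuous.

\begin{lemma}\label{dist}
Let $\overline{B(x_0,r)}\subset B'$ and $r^2\le\kappa$. Then $u(0)=0$ in $B(x_0,r)$
if and only if $Y(x_0)\ge r^2/4$.
\end{lemma}

{\bf Proof:}
Suppose that $u(0)=0$ in $B(x_0,r)$. We use the Davies-Gaffney argument [D]. For
small $\eta>0$ put
\[
\alpha=\frac{r-2\eta}{2h},\qquad \omega=\psi\exp\big(\alpha(r-\eta-|x-x_0|)_+\big),
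\]
where $\psi\in C_0^\infty(B(x_0,r))$ equals 1 on $B(x_0,r-\eta)$. Then
$|\nabla\omega|^2\le\alpha^2\omega^2+C$, and $|\omega|e^{-\kappa/s}\le C$ for
$0<s\le h$. Use \eqref{heat} at the real time $s$, together with the identity
$\Re(\Delta v,\omega^2v)=-\|\nabla(\omega v)\|^2+\||\nabla\omega|v\|^2$. This gives
\[
\frac12\frac d{ds}\|\omega v(s)\|^2\le(\alpha^2+C\alpha+C)\|\omega v(s)\|^2+C,
\qquad 0<s\le h.
\]
By \eqref{init}, $\omega v(s)\to0$ as $s\to0$. Hence
$\|\omega v(h)\|\le Ce^{\alpha^2h}$. On $B(x_0,\eta)$ we have
$\omega\ge e^{\alpha(r-2\eta)}$, so $Y(x_0)\ge(r-2\eta)^2/4$. Let $\eta\to0$.

Conversely, let $Y(x_0)\ge r^2/4$ and put $\rho_0=(r-|x-x_0|)^2/4$. We claim that
$Y\ge\rho_0$ in $B(x_0,r)$. Then $Y>0$ there, and \eqref{init} gives $u(0)=0$ there.

If the claim is false, $\rho_0-Y$ attains a maximum $\beta>0$ over the closed ball
at some point $x_1$. This point is neither the center nor on the boundary. Put
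$\rho=\rho_0-\beta-|x-x_1|^2$. Since $|\nabla\rho_0|^2=\rho_0$,
\[
\rho\le Y-|x-x_1|^2,\qquad\rho(x_1)=Y(x_1),\qquad\sigma(x_1)=\beta>0.
\]
Choose $B_1=B(x_1,2\eta)\Subset B(x_0,r)\setminus\{x_0\}$ with $\sigma>0$ on
$\overline B_1$.

Let $x\in\overline B_1$ and $y<\rho_0(x)-\beta$, so that $y<Y(x)$ and $y<\kappa/4$.
Consider $\zeta^{-1}e^{y\zeta}v(1/\zeta)$ with values in $L^2$ of a small
neighborhood of $x$. By \eqref{init} it has exponential type in $\Re\zeta\ge1$ and
is bounded on $\Re\zeta=1$. It is also bounded for real $\zeta\ge1$. The
Phragm\'en-Lindel\"of theorem, applied in the two quadrants, shows that it is
bounded. Cauchy's inequality then bounds $\p_\tau v$, and the interior elliptic
estimate for \eqref{heat} bounds $\nabla v$. Thus in a smaller neighborhood of $x$
\[
\|v(hz)\|_{H^1}\le Ch^{-3}e^{-y\Re(1/z)/h},\qquad|z-1|\le\tfrac14.
\]
Here $4/5\le\Re(1/z)\le4/3$. Put $w=e^{\rho/(hz)}v(x,hz)$. By compactness,
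uniformly in $z$,
\begin{equation}\label{w}
\begin{gathered}
\|w\|_{H^1(B_1)}=O(e^{\gamma/h})\quad\text{for every }\gamma>0,\\
\|w\|_{H^1(B_1\setminus B(x_1,\eta))}=O(e^{-\eta^2/2h}).
\end{gathered}
\end{equation}

Let $\psi\in C_0^\infty(B_1)$ equal 1 on $B(x_1,\eta)$, and let
$\vartheta\in C_0^\infty(|z-1|<1/4)$ equal 1 for $|z-1|\le1/8$. By density,
Lemma \ref{carl} applies to $F=\psi\vartheta e^{-\e|z-1|^2/h}w$. We compute $PF$
and $QF$ from \eqref{conj}, \eqref{heat} and $\p_{\bar z}w=0$. By \eqref{w}, all
terms containing a derivative of $\psi$ or $\vartheta$ are exponentially small. So
is the contribution of the remainder in \eqref{heat}, because
$\rho\Re(1/z)\le\kappa/3$. Thus for some $d>0$
\[
\|PF\|\le Ch\|F\|_1+Ce^{-3d/h},\qquad\|QF\|\le Ce^{-3d/h}.
\]
For small $h$, Lemma \ref{carl} gives $\|F\|\le Ce^{-2d/h}$. Apply the mean value
property of $w$ on a fixed disc about $z=1$ on which $\vartheta=1$ and
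$\e|z-1|^2\le d$. We obtain
\[
\|e^{\rho/h}v(h)\|_{L^2(B(x_1,\eta))}\le Ce^{-d/h}.
\]
Hence $Y(x_1)\ge\rho(x_1)+d$, a contradiction. \qed

\medskip
{\bf Proof of Proposition \ref{key}:}
Let $g_j,v_j,Y_j$ correspond to $u_j$. Differentiating the equation for $c$ gives,
by induction, $|\p_t^kc|\le(2C_0)^k(k!)^2$. Take a cutoff $\chi_1$ with small
support and $\chi_1(0)=1$. On a small ball about $x_0$ we have
$\chi_1g_2=(\chi_1c)g_1$ for all $t$. Both $\chi_1$ and $\chi_1c$ satisfy
\eqref{mult} there. By Lemma \ref{calc}, on this ball
\[
(\chi_1)_h(h)\,v_2(h)=(\chi_1c)_h(h)\,v_1(h)+O(e^{-\kappa/h}),
\]
and $(\chi_1)_h(h)\to1$. Hence $Y_2(x_0)\ge\min(Y_1(x_0),\kappa)$.
Lemma \ref{dist} now gives one implication. The other follows with $c^*$ in place
of $c$. \qed

\medskip
{\bf Remark 2.1.} Suppose that the bounds of Proposition \ref{key} hold locally in
$D$, and that a solution $u$ vanishes near one point of $D_{t_0}\times\{t_0\}$. Then
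$u\equiv0$. Indeed, consider the open set of $x\in D_{t_0}$ such that $u=0$ near
$(x,t_0)$. Let $p\in D_{t_0}$ be a limit point, and let $x_0$ be a point of the set
with $|x_0-p|<r_0$. Apply Proposition \ref{key} with $L_1=L_2$, $c=I$, $u_1=0$,
$u_2=u$. It gives $u(t)=0$ in $B(x_0,r_0)$ for all $t$ near $t_0$. So the set is
also closed, and $u(t_0)=0$. For $m=1$ this conclusion is due to [FLL].

\section{The proof of Theorem \ref{t1}.}

We first replace the boundary data by interior data, using the standard device of
enlarging the domain. Push $\p\Omega_0$ slightly outward over a relatively compact
open subset of $\Gamma$. This gives a smooth domain $\tilde\Omega_0\supset\Omega_0$
such that $\Gamma'=\tilde\Omega_0\cap\p\Omega_0\Subset\Gamma$ and
$\Omega_*=\tilde\Omega_0\setminus\overline\Omega_0$ is nonempty. Let
$\tilde D^{(j)}$ be the corresponding space-time domains.

For each of the two operators make the substitution
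$u=\exp(i\psi d\,A\cdot\nabla d)u'$. Here $d$ is the signed distance to
$\p\Omega_0$, with $\p_\nu d=1$. The cutoff $\psi(x)$ equals 1 near
$\overline{\Gamma'}$ and is supported in a small neighborhood of it. This
substitution preserves $\Lambda$ and \eqref{gev}, and it makes $A\cdot\nu=0$ on
$\p\Omega_0$ near $\overline{\Gamma'}$. Now extend the potentials by zero to
$\Omega_*$. Then $\dv A$ has no singular part on $\Gamma'$. So \S2 applies in
$\tilde D^{(j)}$, and the bounds of Proposition \ref{key} hold locally.

For $F\in C_0^\infty(\Omega_*\times(0,T))$ let
$u_j^F(t)=-i\int_0^tU_j(t,s)F(s)ds$, so that $L_ju_j^F=F$.

\begin{lemma}\label{W}
There are unitary operators $W(t):L^2(\tilde D_t^{(1)})\to L^2(\tilde D_t^{(2)})$,
$0<t<T$, such that
\[
W(t)U_1(t,s)=U_2(t,s)W(s),\qquad
W(t)\varphi=\varphi\ \text{ in }\Omega_*\ \text{ for all }\varphi.
\]
\end{lemma}

{\bf Proof:}
We first show that $u_1^F=u_2^F$ in $\Omega_*$. Since $F$ is smooth and vanishes for
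small $t$, differentiation of the equation on the fixed domain shows that $u_1^F$ is
smooth in $t$ with values in $H^2$. Its trace $f$ on $\p\Omega_0$ is therefore
smooth in $t$ with values in $H^{3/2}$. It is supported in $\overline{\Gamma'}$ and
vanishes for small $t$. The problem \eqref{L}, \eqref{bc} is well posed for such
data, and $\Lambda_1f=\Lambda_2f$ by approximation. Let $u$ solve this problem for
$L_2$. Then $u$ and $u_1^F$ have the same trace on $\p\Omega_0$ and the same normal
derivative near $\overline{\Gamma'}$. So $u$, continued by $u_1^F$ to $\Omega_*$,
lies in $H^2\cap H_0^1(\tilde D_t^{(2)})$ and solves $L_2u=F$. By uniqueness it is
$u_2^F$.

Next we use the Blagoveshchenskii identity of the boundary control method (cf.\ [B]).
Here it reads
\[
\frac d{dt}(u_j^F,u_j^{F'})=(-iF,u_j^{F'})+(u_j^F,-iF').
\]
The right side does not depend on $j$. Hence $u_1^F(t)\mapsto u_2^F(t)$ is a
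well-defined isometry. If $\varphi$ is orthogonal to every $u_j^F(t)$, then
$U_j(s,t)\varphi=0$ in $\Omega_*$ for $0<s<t$, and $\varphi=0$ by Remark 2.1. So the
isometry extends to a unitary operator $W(t)$. The second property holds on the dense
set of all $u_1^F(t)$. For $s<t$ the first holds on the vectors $u_1^F(s)$ with $F$
supported before time $s$, and these are dense too. \qed

\medskip
Let $\psi$ and $\eta$ be smooth in the closures of $\tilde D^{(1)}$ and
$\tilde D^{(2)}$, and let them vanish on the lateral boundaries and near $t=0,T$.
We have $\p_t(U_j(s,t)\psi(t))=-iU_j(s,t)L_j\psi$ for such functions. Differentiating
$(W(t)\psi,\eta)=(W(s)U_1(s,t)\psi,U_2(s,t)\eta)$ and integrating in $t$, we get
\begin{equation}\label{weak}
\int_0^T(W(t)L_1\psi,\eta)\,dt=\int_0^T(W(t)\psi,L_2\eta)\,dt.
\end{equation}

Let $G$ be the set of points of $\tilde D^{(1)}\cap\tilde D^{(2)}$ having a
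neighborhood in which
\[
(W(t)\varphi)(x)=c(x,t)\varphi(x)\quad\text{for all }\varphi\in L^2(\tilde D^{(1)}_t),
\]
with a unitary matrix $c$ independent of $\varphi$. Since $W(t)$ is strongly
continuous, $c$ is continuous in $t$ with values in $L^2_{loc}$. The set $G$ is
open, and it contains $\Omega_*\times(0,T)$, where $c=I$. Denote its time slices by
$G_t$.

\begin{lemma}\label{c}
In $G$ the matrix $c$ is locally Lipschitz and satisfies \eqref{gauge}.
\end{lemma}

{\bf Proof:}
Let $\psi,\eta\in C_0^\infty(G)$ and let $\langle\cdot,\cdot\rangle$ be the
space-time inner product. By \eqref{weak},
$\langle cL_1\psi,\eta\rangle=\langle c\psi,L_2\eta\rangle$. Put
$\nabla_k^{(j)}=\p_k-iA_k^{(j)}$, so that $[L_j,x_k]=2\nabla_k^{(j)}$. Apply the
identity to the pairs $(x_k\psi,\eta)$ and $(\psi,x_k\eta)$ and subtract:
\[
\langle c\nabla_k^{(1)}\psi,\eta\rangle=-\langle c\psi,\nabla_k^{(2)}\eta\rangle.
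\]
This is the first equation of \eqref{gauge} in the sense of distributions. So $c$ is
locally Lipschitz in $x$, and $c$, $c^*$ intertwine the covariant derivatives. Two
integrations by parts now cancel the terms with $\sum_k(\nabla_k^{(j)})^2$ in the
identity. What remains is the second equation of \eqref{gauge}, which also shows
that $\p_tc$ is bounded. \qed

\begin{lemma}\label{closed}
For each $t_0\in(0,T)$ the set $G_{t_0}$ is closed in
$\tilde D^{(1)}_{t_0}\cap\tilde D^{(2)}_{t_0}$.
\end{lemma}

{\bf Proof:}
Let $p$ be a limit point, and take $B$, $I_0\ni t_0$ and $r_0$ as in
Proposition \ref{key}. There are a ball $B_*\subset B(p,r_0/2)$ and an open interval
$I_*\subset I_0$ containing $t_0$ with $B_*\times I_*\subset G$.

Fix $t\in I_*$, $x_0\in B_*$ and $r\le r_0$. By Lemmas \ref{W} and \ref{c},
Proposition \ref{key} applies to the solutions with $u_1(t)=\varphi$,
$u_2(t)=W(t)\varphi$. So $\varphi$ vanishes in $B(x_0,r)$ exactly when
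$W(t)\varphi$ does. As $W(t)$ is unitary,
\begin{equation}\label{comm}
W(t)1_E=1_EW(t)
\end{equation}
for $E=B(x_0,r)$.

The Borel sets $E\subset\R^n$ satisfying \eqref{comm} form a $\sigma$-algebra. Take
affinely independent points $x_0,\dots,x_n\in B_*$. The functions
$\min(|x-x_k|,r_0)$ are measurable for this $\sigma$-algebra, and the coordinates of
$x$ are affine combinations of the $|x-x_k|^2$. Hence \eqref{comm} holds for all
Borel subsets of $\bigcap_kB(x_k,r_0)$. This intersection contains $B(p,r_0/2)$.
Thus $W(t)$ splits off a unitary operator on $L^2(B(p,r_0/2);\C^m)$ that commutes
with all bounded scalar functions. Such an operator is multiplication by a unitary
matrix. Therefore $B(p,r_0/2)\times I_*\subset G$. \qed

\medskip
We now show that $G_{t_0}$ is closed in $\tilde D_{t_0}^{(1)}$. Otherwise, by
Lemma \ref{closed}, it has a limit point $p\in D_{t_0}^{(1)}$ on the boundary of an
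obstacle of the second configuration. Choose a small neighborhood
$B_*\times I_*\Subset D^{(1)}$ of $(p,t_0)$ such that, for $t\in I_*$, the set
$B_*\cap D_t^{(2)}$ is connected and meets $G_t$. By Lemma \ref{closed} this set
lies in $G_t$.

Differentiating \eqref{gauge} shows that all derivatives of $c$ are bounded in
$(B_*\times I_*)\cap D^{(2)}$. So $c$ is smooth and unitary up to the obstacle, and
$cL_1\psi=L_2(c\psi)$. Take $\psi,\eta$ in \eqref{weak} supported in
$B_*\times I_*$. Green's formula gives
\[
\int_{I_*}\int_{B_*\cap\p D_t^{(2)}}(c\psi)\cdot\overline{\p_\nu\eta}\,dS\,dt=0.
\]
This is impossible, since $\psi$ and $\p_\nu\eta$ can be prescribed arbitrarily on
this surface.

By connectedness $G_t=\tilde D_t^{(1)}$ for all $t$, so $D^{(1)}\subset D^{(2)}$. By
symmetry the two domains coincide. By \eqref{gauge}, all derivatives of $c$ are
bounded in $D$, so $c\in C^\infty(\overline D)$. By continuity from $\Omega_*$,
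$c=I$ on $\Gamma'\times[0,T]$. The same is true after we undo the preliminary gauge
transformations. Finally, a solution of \eqref{gauge} is determined by its value at
one point. So $c$ does not change when $\Gamma'$ is enlarged, and $c=I$ on all of
$\Gamma\times[0,T]$. This proves Theorem \ref{t1}. \qed

\medskip
{\bf Remark 3.1.} For $m=1$, \eqref{gauge} implies that
$\exp(i\oint(A\cdot dx-Vdt))$ is the same for both pairs along every loop in $D$.
So, for potentials as in Theorem \ref{t1}, any change of a magnetic or electric
Aharonov-Bohm flux modulo $2\pi$ changes $\Lambda$ on every boundary patch. This
holds even for an obstacle that no broken ray from $\Gamma$ can reach.

\section{The proof of Theorem \ref{t2}.}

Let $M\subset\R^2$ be the closed exterior of $N$ bounded convex obstacles with
disjoint closures and smooth boundaries of curvature $k\ge k_0>0$. Let $d_0>0$ be a
lower bound for the distances between them. Write $v=(\cos\theta,\sin\theta)$ and
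$v^\perp=\p_\theta v$.

Each $z=(x,\theta)\in M\times S^1$ determines a broken ray, parametrized by arc
length $s$. At a tangency the ray goes straight on. With this convention it depends
continuously on $z$ on bounded intervals of $s$. A ray or half-ray is
\emph{regular} if it has no tangency. It \emph{escapes} if it has finitely many
reflections. Call $z$ and its ray \emph{good} if the ray is regular and escapes in
both directions. Let $K$ be the closed set of those $z$ whose ray escapes in neither
direction.

\begin{prop}\label{ray}
Let $f(x,\theta)=q(x)+\alpha(x)\cdot v$, where $q$ and $\alpha$ are real, smooth in
$M$, and zero for large $|x|$. Suppose that $\int_\gamma f\,ds\in2\pi\Z$ for every
good ray $\gamma$. Then $q=0$, and $\nabla c=i\alpha c$ for a smooth function $c$
with $|c|=1$ and $c=1$ for large $|x|$.
\end{prop}

As in [E2] and [IS], the proof ends with an energy identity of Pestov type. The main
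work is to show that the solution of the transport equation stays Lipschitz across
$K$. For geodesic flows without reflections, regularity across a hyperbolic trapped
set was obtained by Guillarmou [G]. Here tangent rays may accumulate on $K$. To
handle them we adapt the way singularities are counted in the local ergodic theorem
of Sinai and Chernov [SC].

A variation of a regular ray is described by $J=\delta x\cdot v^\perp$ and
$\dot J=\delta\theta$. Between reflections $\ddot J=0$. At a reflection
$\theta^+=2\beta-\theta^-$, where $\beta$ is the angle of the clockwise tangent to
the obstacle. Let $\vartheta\in(0,\pi)$ be the angle from this tangent to the
outgoing ray. Differentiating the reflection law gives
\begin{equation}\label{refl}
J^+=-J^-,\qquad\dot J^+=-\dot J^-+\frac{2k}{\sin\vartheta}J^+.
\end{equation}
Thus $J\dot J$ is nondecreasing, and it jumps by at least $2k_0J^2$ at each
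reflection. We give the oriented line $\{x\cdot v^\perp=p\}$ the coordinates
$(p,\theta)$. Reflections preserve the area $dp\,d\theta$. The lines tangent to the
obstacles form a finite union $\T$ of smooth closed curves.

\begin{lemma}\label{esc}
Almost every $z$ is good. The lines in $\T$ that contain a segment of a ray from $K$
form a set of zero length.
\end{lemma}

{\bf Proof:}
Consider a smooth one-parameter family of half-rays with $J\dot J\ge0$ and
$\dot J\ne0$ at $s=0$. We claim that almost all of them are regular and escape.

Since $J\ne0$ for $s>0$, the family crosses $\T$ transversally at any first
tangency. So only countably many half-rays are not regular.

For the escape we use the equidistribution theorem for dispersing billiards
[CM, Chapter 7]. It concerns a billiard on a two-dimensional torus with finite
horizon and with disjoint smooth scatterers of positive curvature. It states that,
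under iterates of the collision map, the images of the normalized length on a smooth
unstable curve converge weakly to the Liouville probability measure. (The unstable
curves are the traces of diverging families.)

Take a periodic array of discs with finite horizon. Delete the discs that meet the
convex hull of our obstacles, insert the obstacles, and pass to a large torus.
Collisions with the remaining discs form an open and closed set of some measure
$\mu_0>0$. A half-ray that does not escape in $M$ stays in the convex hull after its
first reflection, so from then on it never hits these discs. The regular half-rays
of our family that are reflected at least twice trace countably many unstable
curves. If the nonescaping ones had positive measure, they would fill a fraction
greater than $1-\mu_0$ of a short arc about a density point. This contradicts
equidistribution and proves the claim.

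The first assertion follows by applying the claim to the half-rays issuing from each
point $x$. For the second, apply it to the half-rays that run along tangent lines,
starting at a fixed rational distance from the point of tangency and directed away
from it. This covers all the lines in question, because $K$ is invariant under
reversal of direction. \qed

\medskip
On the open sets $N_\pm$ of points that escape forward, respectively backward, define
the continuous functions
\[
a_+=\exp\Big(-i\int_0^\infty f\,ds\Big),\qquad
a_-=\exp\Big(i\int_{-\infty}^0f\,ds\Big).
\]
They agree at good points by hypothesis, hence on $N_+\cap N_-$ by continuity. So
they define a continuous function $a$ outside $K$. For large $|x|$ one of the two
half-rays misses the obstacles and the support of $f$, and so $a=1$.

Near a point whose forward half-ray is regular and escapes, $a_+=e^{iu}$ is smooth
and $v\cdot\nabla u=f$. Put $Z=\p_\theta u$, and let a dot denote $v\cdot\nabla$.
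Differentiating the transport equation gives
\begin{equation}\label{Z}
\nabla u=\alpha+qv-\dot Zv^\perp,\qquad\ddot Z=\curl\alpha-v^\perp\cdot\nabla q.
\end{equation}
On $\p M$ we have $a_+(x,\theta)=a_+(x,2\beta-\theta)$. Differentiate this in
$\theta$ and along $\p M$, and use \eqref{Z}. It follows that $(Z,\dot Z)$ obeys the
same law \eqref{refl} as $(J,\dot J)$. So $\dot JZ-J\dot Z$ is continuous at
reflections, and its derivative is $-J\ddot Z$.

On such a half-ray let $J$ be the variation with $J(0)=1$ that keeps the final
direction fixed. Then $J\dot J\le0$ throughout, and $|\dot J|\ge2k_0|J|$ just before
each reflection. Hence $|J|$ is nonincreasing, and between consecutive reflections it
drops by a factor of at least $\lambda=1+2k_0d_0$. Number the legs $j=0,1,\dots$.
Then
\begin{equation}\label{contr}
|J|+|\dot J|\le C\lambda^{-j}\quad\text{on the $j$-th leg, }j\ge1.
\end{equation}
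Put $b_+=\dot J(0)$. If there is no reflection, $b_+=0$. If the first reflection is
at distance $s_1$, then
\begin{equation}\label{b}
\frac{2k_0}{1+2k_0s_1}\le-b_+\le\frac1{s_1}.
\end{equation}
Backward half-rays give $b_-\ge0$ with the analogous bounds. The function $Z$
vanishes far out on the half-ray, and each leg spends a bounded time in the support
of $f$. Integrating $J\ddot Z$ and using \eqref{contr}, we get
\begin{equation}\label{wr}
|b_\pm Z-\dot Z|\le C,
\end{equation}
where $Z$ is formed from $a_\pm$.

At a good point both inequalities hold with the same $Z$. Let $x$ stay in a fixed
disc. If the ray has a reflection, \eqref{b} bounds $b_--b_+$ from below, so
$|Z|\le C$. If it has none, the same bound follows by integrating \eqref{Z} twice.
Since $b_+\le0\le b_-$, \eqref{wr} also gives $|\dot Z|\le C$. Therefore
\begin{equation}\label{grad}
|\nabla_{x,\theta}a|\le C\quad\text{at all good points.}
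\end{equation}
This alone does not exclude a singular part of $\nabla a$ carried by $K$.

\begin{lemma}\label{lip}
The function $a$ extends to a Lipschitz function on $M\times S^1$.
\end{lemma}

{\bf Proof:}
By \eqref{grad} and Lemma \ref{esc}, it suffices to prove that $a$ is locally
Lipschitz in the interior.

In $N_+$ the function $a$ is continuous, and it is smooth outside a relatively
closed set contained in countably many smooth hypersurfaces. Where it is smooth,
\eqref{grad} holds by density. By Sard's theorem, almost every line parallel to a
coordinate axis meets these hypersurfaces in a countable set. A continuous function
of one variable whose derivative is bounded off a countable set is Lipschitz. So $a$
is locally Lipschitz in $N_+$, with a uniform constant. The same holds in $N_-$.

Now let $z_0\in K$ be an interior point, and place the origin at its base point. Use
the coordinates $(s,p,\theta)$ with $x=sv+pv^\perp$. Since $\p_sa=ifa$, it is enough
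to consider $a$ on a small square $\Sigma\subset\{s=0\}$ centered at $z_0$. The ray
of $z_0$ has transversal reflections in both directions, and these persist under
perturbation. So by \eqref{b} we have $C^{-1}\le-b_+\le C$ and
$C^{-1}\le b_-\le C$ on $\Sigma$, wherever these are defined.

For a good $z\in\Sigma$ let $\ell_j(z)$, $j\in\Z$, be the line of its $j$-th leg, if
that leg exists. Call $z$ \emph{$\delta$-safe} if, for all such $j$,
\[
\operatorname{dist}(\ell_j(z),\T)>C_1\lambda^{-|j|}\delta.
\]
Let $z$ be $\delta$-safe and lie in a given compact subset of the interior of
$\Sigma$, with $\delta$ small. Follow the integral curve of $d\theta/dp=b_+$ through
$z$, within the open set of points whose forward half-ray is regular and escapes.
Along it the sequence of obstacles hit in forward time is constant. By \eqref{contr},
$\ell_j$ moves with speed at most $C\lambda^{-j}$ for $j\ge0$. If $C_1$ is large,
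these lines stay away from $\T$ as long as $|p-p(z)|\le\delta$. At an endpoint in
this range, the limiting half-ray would hit the same obstacles transversally and
escape. So the curve extends over the whole interval $|p-p(z)|\le\delta$. By
\eqref{Z} and \eqref{wr}, $a_+$ has bounded derivative along it. The same statements
hold for $b_-$ and $a_-$.

Suppose that $z$ and $z+y$ are both $\delta$-safe, where $\delta=C_2|y|$ and $C_2$
is large. The decreasing curve through $z$ then meets the increasing curve through
$z+y$. The point of intersection is good, so $a_+=a_-$ there. Hence
\begin{equation}\label{safe}
|a(z+y)-a(z)|\le C|y|.
\end{equation}

We next estimate the measure of the unsafe points in an open set $U\subset\Sigma$.
The map $\ell_j$ preserves area. It is at most $(N+1)$-to-one, because a line
carries at most $N+1$ legs and the $j$-th leg determines $z$. So the set of $z\in U$
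with $\operatorname{dist}(\ell_j(z),\T)\le\eta$ has area at most $N+1$ times that of
\[
\{\ell\in\overline{\ell_j(U)}:\operatorname{dist}(\ell,\T)\le\eta\}.
\]
The latter area, divided by $\eta$, is bounded uniformly in $j$. Its upper limit as
$\eta\to0$ is at most $C\operatorname{length}(\T\cap\overline{\ell_j(U)})$. Use
\eqref{safe} for safe pairs and $|a|=1$ for the others. For every $U_1\Subset U$ we
get
\begin{equation}\label{BV}
\begin{split}
\limsup_{y\to0}\frac1{|y|}&\int_{U_1}|a(z+y)-a(z)|dz\\
&\le C|U|+C\sum_{j\in\Z}\lambda^{-|j|}
\operatorname{length}\big(\T\cap\overline{\ell_j(U)}\big).
\end{split}
\end{equation}
So the distributional gradient of $a$ on $\Sigma$ is a measure. Its variation on $U$
is bounded by a constant times the right side of \eqref{BV}.

Let $U$ shrink to a compact set $K_0\subset K\cap\Sigma$. Then $|U|\to0$ by
Lemma \ref{esc}. Suppose that good points $z_l$ tend to $z\in K_0$, and fix $j$. The
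transversal reflections of the ray of $z$ persist, so the $j$-th legs of the $z_l$
lie in a bounded range of $s$. They have length at least $d_0$. Hence a subsequence
converges to a segment of the ray of $z$. Thus the sets $\overline{\ell_j(U)}$
decrease to a set of lines that contain segments of rays from $K$. By
Lemma \ref{esc} and dominated convergence, the sum in \eqref{BV} tends to zero.

So the gradient of $a$ has no mass on $K$. Outside $K$ it is a bounded function.
Hence $a$ is Lipschitz near $z_0$. \qed

\medskip
{\bf Proof of Proposition \ref{ray}:}
On a good ray $Z$ vanishes near both ends, and by \eqref{refl} the jumps of
$Z\dot Z$ are nonnegative. Hence $\int\dot Z^2ds\le-\int Z\ddot Z\,ds$. The flow
preserves $dx\,d\theta$, and good rays fill a set of full measure. Integrating over
them and using \eqref{Z}, we obtain
\begin{equation}\label{pestov}
\iint\dot Z^2\,dx\,d\theta\le\iint Z\,(v^\perp\cdot\nabla q-\curl\alpha)\,dx\,d\theta.
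\end{equation}

By Lemma \ref{lip}, the degree of $a(x,\cdot):S^1\to S^1$ is continuous in $x$. It
vanishes for large $|x|$, hence everywhere. So $\int Z\,d\theta=0$. Moreover, locally
in $x$ we can write $a=e^{iu}$ with $u$ Lipschitz and periodic in $\theta$. The
vector field
\[
w(x)=\int_0^{2\pi}u\,v\,d\theta=\int_0^{2\pi}Z\,v^\perp d\theta
\]
does not depend on the branch of $u$. It is Lipschitz, and
$\dv w=\int f\,d\theta=2\pi q$.

On $\p M$ the identity $a(x,\theta)=a(x,2\beta-\theta)$ holds along good rays, hence
everywhere. So $u(x,\theta)-u(x,2\beta-\theta)$ is continuous in $\theta$, takes
values in $2\pi\Z$, and vanishes at $\theta=\beta$. It is therefore zero, which
gives $w\cdot\nu=0$. Now \eqref{pestov} becomes
\[
\iint\dot Z^2\,dx\,d\theta\le\int_Mw\cdot\nabla q\,dx=-2\pi\int_Mq^2dx.
\]
Thus $q=0$ and $\dot Z=0$. As $Z$ vanishes at the ends of good rays, $Z=0$ almost
everywhere. So $a=c(x)$, and the transport equation gives $\nabla c=i\alpha c$. In
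particular $c$ is smooth. \qed

\medskip
{\bf Proof of Theorem \ref{t2}:}
Extend the potentials by zero. The D-to-N operators then also agree on the boundary
of a large disc [E1, Remark 3.1]. We use two results of the geometric optics
construction in [E1, \S2, formulas (2.37) and (2.42)]. They concern one ray at a
time and do not use the nontrapping condition. Let the obstacles be convex, let
$\Lambda_1=\Lambda_2$, and let $\gamma$ be a broken ray at a fixed time $t$, with
ends on the outer boundary and finitely many reflections, none of them tangential.
Then
\[
\exp\Big(i\int_\gamma(A^{(2)}-A^{(1)})\cdot dx\Big)=1.
\]
If in addition $A^{(1)}=A^{(2)}$, then $\int_\gamma(V^{(2)}-V^{(1)})ds=0$.

Apply Proposition \ref{ray} for each $t$, with $q=0$ and $\alpha=A^{(2)}-A^{(1)}$. We
obtain $c(x,t)$ with $\nabla c=i\alpha c$. It equals $\exp(i\int\alpha\cdot dx)$
along any path from infinity to $x$, so it is smooth in $(x,t)$. It equals 1 outside
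$\Omega_0$, because $\alpha=0$ on this connected set.

The operator $L_3=cL_1c^{-1}$ has potentials $A^{(2)}$ and
$V^{(3)}=V^{(1)}+ic^{-1}\p_tc$, and $\Lambda_3=\Lambda_2$. So $V^{(2)}-V^{(3)}$
integrates to zero over every good ray. Apply Proposition \ref{ray} to its real and
imaginary parts, with $\alpha=0$. We get $V^{(2)}=V^{(3)}$, which is the second
equation of \eqref{gauge}. \qed

\end{document}
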